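\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Linear-gradient systems at critical points: the optimal regularity for systems with a Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every smooth system with a weak Lyapunov function $V$ of Morse type has the form $\dot x=L(x)\nabla V(x)$, where $L$ is negative semidefinite and of class $C^{2,1}$ everywhere, critical points included. This is optimal: for an explicit polynomial system, no such $L$ is $C^3$. We also find the optimal regularity for systems of class $C^r$. For smooth systems with a Morse--Bott Lyapunov function whose critical points are equilibria, the optimal class is $C^{1,1}$.
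\end{abstract}

\section{Introduction}

Much of what is known about a dissipative system comes from one inequality, $\dot V:=f\cdot\nabla V\le0$, relating its vector field $f$ to an energy $V$. McLachlan, Quispel, and Robidoux \cite{mqr98} turned this inequality into a normal form. If $f\in C^r$ and $V$ is a $C^{r+1}$ Morse function, then off the critical set $\Sigma=\{\nabla V=0\}$ the system $\dot x=f(x)$ is a \emph{linear-gradient system}
\begin{equation}\label{lg}
\dot x=L(x)\nabla V(x),
\end{equation}
where $L$ is $C^r$, locally bounded, and negative semidefinite. (Definiteness refers to the quadratic form $w^\top Lw$; the matrix need not be symmetric.) One such matrix is
\begin{equation}\label{mqr}
L=\frac{f\,\nabla V^\top-\nabla V f^\top+\dot V\,I}{|\nabla V|^2}.
\end{equation}
In general (\ref{mqr}) has no limit on $\Sigma$, which is where stability is decided and where dissipative orbits often end. Three situations occur at a point $x_0\in\Sigma$.

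\begin{itemize}
\item[(i)] No dissipation.

If $\dot V\equiv0$, smooth data admit a smooth antisymmetric $L$ near $x_0$ \cite{mqr99}.

\item[(ii)] Nondegenerate dissipation.

If $\dot V\le-c|x-x_0|^2$ with $c>0$, smooth data admit a smooth negative definite $L$ near $x_0$ \cite{mqr99,cieliebak}. Definiteness is an open condition, so any smooth factorization of $f$ will do.

\item[(iii)] Degenerate dissipation.

The remaining case includes all mechanical systems with friction, since these lose no energy where the velocity vanishes.

\emph{Example 1.} For $\dot x_1=x_2$, $\dot x_2=-x_1-x_2$ and $V=\frac12|x|^2$, the symmetric part of (\ref{mqr}) is $-x_2^2|x|^{-2}I$. It is semidefinite but discontinuous.

\emph{Example 2.} For $f=(x_2-x_1^2)(x_1,-1)^\top$ and the same $V$, we have $\dot V=-(x_2-x_1^2)^2$. The usual smooth factorization $L=\int_0^1Df(sx)\,ds$ has $L_{11}=\frac12x_2-x_1^2$, so it is not semidefinite near $0$.
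\end{itemize}

In both examples a better matrix can be guessed. How regular can a semidefinite $L$ be made in general? The answer is that its second derivatives can always be made Lipschitz, while third derivatives need not exist.

Section 2 states the results and compares them with earlier work. Sections 3--5 contain the proofs, and Section 6 gives a consequence for numerical integration.

\section{Linear-gradient systems at critical points}

Call a matrix function $L$ on $\R^n$ \emph{admissible} if $f=L\nabla V$, if $L$ is negative semidefinite everywhere, and if $L$ is negative definite wherever $\dot V<0$. The class $C^{k,\alpha}$ consists of the $C^k$ functions whose $k$th derivatives are locally H\"older continuous with exponent $\alpha$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $1\le r\le\infty$, let $f$ be a $C^r$ vector field on $\R^n$, and let $V$ be a $C^{r+1}$ Morse function with $\dot V\le0$.
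\begin{itemize}
\item[(a)] There is an admissible $L$ that is $C^r$ off $\Sigma$ and continuous on $\R^n$.
\item[(b)] There is an admissible $L$ that is $C^{r-1}$ off $\Sigma$ and satisfies
\[
L\in C^{r-1}(\R^n)\ \text{ if } r\le3,\qquad L\in C^{2,1}(\R^n)\ \text{ if } r\ge4 .
\]
\end{itemize}
If $\dot V\equiv0$, both matrices can be taken antisymmetric, and the second can be taken in $C^{r-1}(\R^n)$ for every $r$.}

\medskip
Part (b) is optimal for every $r$, even for strong Lyapunov functions.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $V=\frac12|x|^2$.
\begin{itemize}
\item[(a)] For each $n\ge10$ there is a polynomial vector field on $\R^n$, with $\dot V<0$ for $x\ne0$, that has no representation (\ref{lg}) near $0$ with $L$ negative semidefinite and $C^3$. Indeed, $L$ cannot be of the form $\text{polynomial}+o(|x|^3)$.
\item[(b)] For each finite $r\ge1$ there is a $C^r$ vector field on $\R$, with $\dot V<0$ for $x\neq0$, that has no representation (\ref{lg}) with $L\in C^{r-1,\alpha}$ for any $\alpha>0$.
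\end{itemize}}

Systems with a continuous symmetry have manifolds of critical points. Recall that $V$ is \emph{Morse--Bott} if $\Sigma$ is locally a submanifold whose tangent space is the kernel of $D^2V$. Allowing this costs exactly one derivative.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $f$ and $V$ be $C^\infty$, let $V$ be Morse--Bott, and suppose that $\dot V\le0$ and that $f=0$ on $\Sigma$. Then there is an admissible $L\in C^{1,1}(\R^n)$. There is a polynomial system of this kind on $\R^{16}$ with no representation (\ref{lg}) in which $L$ is negative semidefinite and $C^2$.}

\medskip\noindent\textbf{Remarks:}
\begin{itemize}
\item[1.] Theorem 1 assumes nothing beyond the hypotheses of \cite[Theorem 1]{mqr98}. Part (a) replaces local boundedness in that theorem by continuity. In Theorem 3, the condition $f|_\Sigma=0$ is necessary for (\ref{lg}) to hold on $\Sigma$.

\item[2.] At a nondegenerate critical point, every continuous $L$ equals $Df\,(D^2V)^{-1}$. This matrix is negative definite exactly in case (ii), so no choice is left there.

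\item[3.] Most work since \cite{mqr98,mqr99} concerns definite matrices. B\'arta, Chill, and Fa\v sangov\'a \cite{bcf} showed that a strict Lyapunov function gives a symmetric definite $L$ off the equilibria. B\'\i l\'y \cite{bily} obtained a continuous extension under a compatibility condition. Brooks and Maas \cite{bm} characterized when a symmetric definite $C^{r-1}$ matrix exists across nondegenerate critical points. Cieliebak \cite{cieliebak} obtained a smooth definite $L$ at Morse and birth--death points when $-\dot V\ge c(|f|^2+|\nabla V|^2)$. None of these results applies in case (iii).

\item[4.] The closest work on case (iii) is that of Karsai, Breiten, Ramme, and Schulze \cite{kbrs} on port-Hamiltonian representations $f=(J-R)\nabla V$. They point to the singularities on $\Sigma$ as a difficult problem. When $\nabla V$ is a diffeomorphism, they obtain a semidefinite $L$ if $Df\,(D^2V)^{-1}$ is everywhere negative semidefinite, or if a suitable correction term is assumed to exist. We borrow from them the use of $\nabla V$ as a coordinate. We know of no earlier result giving even a continuous $L$ in case (iii) without extra hypotheses. The statement about smooth antisymmetric $L$ goes back to \cite{mqr99} and is included for completeness.

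\item[5.] Fefferman and Phong \cite{fp} showed that a smooth nonnegative function is a sum of squares of $C^{1,1}$ functions. Applied directly to $-\dot V$, this gives only a Lipschitz symmetric part for $L$. We use their localization method to prove Theorem 3. Theorem 1 rests instead on an explicit formula and a variant of Glaeser's inequality \cite{glaeser}.

\item[6.] The regularity of sums of squares is limited by nonnegative forms that are not sums of squares of polynomials \cite{bbcp}. The obstruction in Theorem 2 is different. Formula (\ref{T}) below writes every nonnegative quartic form $q$ as $x^\top Tx$, with the positive semidefinite polynomial matrix $T=\frac1{12}D^2q+K(|x|^2I-xx^\top)$. Our counterexample comes from the interaction of quartic and quintic terms.
\end{itemize}

\section{Construction of the matrix $L$}

This section proves Theorem 1. Two standard formulas supply antisymmetric parts.

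\medskip\noindent\textbf{Lemma 1.} \emph{Let $w$ be a vector field on a ball about $0$ with $x\cdot w(x)=0$. The antisymmetric matrices
\[
J_1[w]=\frac{wx^\top-xw^\top}{|x|^2}\quad(x\ne0),\qquad
J_2[w]=\int_0^1s\,(Dw-Dw^\top)(sx)\,ds\quad(w\in C^1)
\]
both send $x$ to $w(x)$.}

\medskip\noindent\emph{Proof.} This is clear for $J_1$. Differentiating $x\cdot w=0$ gives $Dw^\top x=-w$. Hence $J_2[w]x=\int_0^1\frac{d}{ds}\big(s\,w(sx)\big)\,ds=w(x)$. \qed

\noindent\textbf{Reduction to one critical point.}
The conditions $f=L\nabla V$, semidefiniteness, and antisymmetry are preserved by smooth partitions of unity, and (\ref{mqr}) serves off $\Sigma$. Definiteness can be arranged at the end. If $L$ is negative semidefinite and $f=L\nabla V$, then
\[
L-\big(|\nabla V|^2I-\nabla V\,\nabla V^\top\big)
\]
is admissible. Indeed, off $\Sigma$ its quadratic form can vanish only on multiples of $\nabla V$, and it equals $\dot V$ on $\nabla V$. The subtracted term is $C^r$. We omit it when $\dot V\equiv0$.

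Near a critical point, $\xi=\nabla V(x)$ is a $C^r$ coordinate. Put
\[
g(\xi)=-f(x(\xi)),\qquad h(\xi)=\xi\cdot g(\xi)\ge0 .
\]
Then $g\in C^r$, and $h\ge0$ forces $g(0)=0$. It suffices to find, near $0$, a positive semidefinite $M$ of the required regularity with $g=M\xi$, and to set $L(x)=-M(\nabla V(x))$. If $h\equiv0$, then $M=J_2[g]\in C^{r-1}$ proves the antisymmetric version of (b).

\medskip\noindent\textbf{Proof of (a).}
Write $Dg(0)=A+J_0$ with $A$ symmetric and $J_0$ antisymmetric. Then $h=\xi^\top A\xi+o(|\xi|^2)$, so $A\ge0$. Let $B=A^{1/2}$ and $a=|B\xi|$. On a punctured neighbourhood of $0$, choose a smooth function $\epsilon$ with values in $(0,1)$ such that $\epsilon\to0$ as $\xi\to0$ and $|h-a^2|\le\epsilon^2|\xi|^2$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\theta=(1-\epsilon)\,\chi\Big(\frac{a^2}{\epsilon|\xi|^2}\Big).
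\]
Where $\theta\ne0$ we have $h\ge a^2-\epsilon^2|\xi|^2\ge(1-\epsilon)a^2$. Thus $h\ge\theta^2a^2$ everywhere. Also $(1-\theta)a\le\epsilon a+\sqrt{2\epsilon}\,|\xi|=o(|\xi|)$. Define
\[
G=B-(1-\theta)\frac{B\xi\xi^\top}{|\xi|^2},\qquad
S=G^\top G+\frac{h-\theta^2a^2}{|\xi|^2}\,I .
\]
Then $S\ge0$, and $\xi^\top S\xi=h$ because $G\xi=\theta B\xi$. Moreover $S$ is $C^r$ off $0$, and $S\to A$ as $\xi\to0$.

The field $w=g-(S+J_0)\xi$ is orthogonal to $\xi$ and is $o(|\xi|)$. Hence $M=S+J_0+J_1[w]$ extends continuously to $0$ and has the required properties. If $h\equiv0$, then $S=0$ and $M$ is antisymmetric. This proves (a), and also (b) for $r=1$. \qed

For $r\ge2$, positivity will come from the following inequality.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $H\ge0$ be $C^2$ near $0$, with $H(0)=0$. Put $A=\frac12D^2H(0)$ and $\omega(s)=\max_{|x|\le2s}\|D^2H(x)-2A\|$. For all small $x$, all $t\in\R$, and all $e\in\R^n$,
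\[
t^2H(x)+t\,\nabla H(x)\cdot e+e^\top Ae\ \ge\ -2\,\omega(|x|)\,|e|^2 .
\]}

\noindent\emph{Proof.} Call the left side $F$, and write $\omega=\omega(|x|)$. If $|e|<|t||x|$, Taylor's theorem at $x$ gives
\[
0\le t^2H(x+e/t)\le F+\tfrac12\omega|e|^2 .
\]
If $|e|\ge|t||x|$, put $k=H-x^\top Ax$. Then $|k|\le\frac12\omega|x|^2$ and $|\nabla k|\le\omega|x|$. Since $A\ge0$,
\[
F=(tx+e)^\top A(tx+e)+t^2k+t\,\nabla k\cdot e\ge-\tfrac32\omega|e|^2 .
\]
\qed

\noindent\textbf{Proof of (b) for $r\ge2$.}
Let $m=\min(r,4)$. Denote by $\cR(s,k)$ the $C^k$ functions $\rho$ on a punctured neighbourhood of $0$ such that, for $|\alpha|\le k$,
\[
\partial^\alpha\rho=o(|x|^{s-|\alpha|})\ \text{ if } m\le3,\qquad
\partial^\alpha\rho=O(|x|^{s-|\alpha|})\ \text{ if } m=4 .
\]
Differentiation lowers $s$ and $k$ by one. Multiplication by a function that is smooth off $0$ and homogeneous of degree $d$ adds $d$ to $s$.

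Let $\cC$ consist of the sums of a polynomial and an element of $\cR(m-1,m-1)$, extended to $0$ by continuity. By Taylor's theorem, $\cC$ contains all $C^{m-1}$ functions. Its elements are $C^{m-1}$ if $m\le3$, and $C^{2,1}$ if $m=4$. Both $\cR(s,k)$ and $\cC$ are stable under multiplication by smooth functions and under smooth changes of coordinates fixing $0$. We shall construct $M\in\cC$. Every ingredient will be $C^{r-1}$ off $0$.

\emph{Step 1: a normal form for $h$.}
Let $g^*$ be the Taylor polynomial of $g$ of degree $m$, and let $h^*=\xi\cdot g^*$. Then $h-h^*\in\cR(m+1,m)$, and $D^2h^*(0)\ge0$. The splitting lemma \cite{gm} says that near a critical point a smooth function is, in suitable smooth coordinates, a nondegenerate quadratic form in some variables plus a function of the others with zero Hessian. So there is a smooth local diffeomorphism $\xi=\Phi(x)$ fixing $0$, with $x=(y,z)$, such that
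\[
h^*\circ\Phi=|y|^2+k(z),\qquad k=O(|z|^3).
\]
For the rest of this proof $x$ denotes the new coordinate; either $y$ or $z$ may be absent.

Put $H=h\circ\Phi\in C^r$. Since $0\le H(0,z)=k(z)+o(|z|^3)$, the cubic part of $k$ vanishes. If $q$ is its quartic part, then
\[
H=|y|^2+q(z)+\rho,\qquad\rho\in\cR(m+1,m).
\]

\emph{Step 2: the symmetric part.}
In blocks corresponding to $(y,z)$, let
\[
A=\diag(I,0),\qquad\Lambda=\diag(I,\tfrac12I),\qquad T_0=\diag(I,\tfrac1{12}D^2q).
\]
Euler's identity gives
\begin{equation}\label{euler}
T_0x=\tfrac12\Lambda\nabla(|y|^2+q),\qquad x^\top T_0x=|y|^2+q .
\end{equation}
With $\Pi=I-xx^\top/|x|^2$ and $b=\frac12\Pi\Lambda\nabla\rho$, define
\begin{equation}\label{T}
T=T_0+\frac{bx^\top+xb^\top}{|x|^2}+\rho\,\frac{xx^\top}{|x|^4}+\kappa\,\Pi ,
\end{equation}
where the scalar function $\kappa$ is still to be chosen. Since $b\in\cR(m,m-1)$, the two middle terms lie in $\cR(m-1,m-1)$.

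For $x\ne0$, write an arbitrary vector as $tx+v$ with $v\perp x$. By (\ref{euler}) and $b\perp x$,
\[
(tx+v)^\top T(tx+v)=t^2H+t\,\nabla H\cdot\Lambda v+v^\top T_0v+\kappa|v|^2 .
\]
In particular $x^\top Tx=H$. Apply Lemma 2 with $e=\Lambda v$, noting that $e^\top Ae=v^\top Av$ and $|e|\le|v|$. This gives
\begin{equation}\label{pos}
(tx+v)^\top T(tx+v)\ge\big(\kappa-2\omega(|x|)-\tfrac1{12}\|D^2q\|\big)|v|^2 .
\end{equation}
If $m\ge3$, then $\omega(s)=O(s^2)$. We take $\kappa=K|x|^2$, so that $\kappa\Pi$ is a polynomial. If $m=2$, then $\omega$ is continuous, nondecreasing, and $o(s)$. We take
\[
\kappa=K|x|^2+\frac2{|x|}\int_{|x|}^{2|x|}\omega(s)\,ds ,
\]
so that $\kappa\Pi\in\cR(1,1)$. In both cases $T\in\cC$, and (\ref{pos}) shows that $T\ge0$ near $0$ when the constant $K$ is large.

Write $\Phi^{-1}(\xi)=\Psi(\xi)\xi$ with $\Psi$ smooth. Then $S=\Psi^\top(T\circ\Phi^{-1})\Psi$ belongs to $\cC$, is positive semidefinite, and satisfies $\xi^\top S\xi=h$.

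\emph{Step 3: the antisymmetric part.}
The matrix $E=\int_0^1Dg(s\xi)\,ds-S$ belongs to $\cC$. It satisfies $E\xi=g-S\xi$ and $\xi^\top E\xi=0$. Write $E=E^*+R$, where $E^*$ is a polynomial of degree at most $d=\min(m-1,2)$ and $R\in\cR(m-1,m-1)$. In particular $R=o(|\xi|^d)$.

The polynomial $\xi^\top E^*\xi=-\xi^\top R\xi$ has degree at most $d+2$ and is $o(|\xi|^{d+2})$, so it vanishes. Lemma 1 therefore applies to $E^*\xi$ and $R\xi$ separately. The matrix $J_2[E^*\xi]$ is a polynomial, and $J_1[R\xi]\in\cR(m-1,m-1)$. Hence
\[
M=S+J_2[E^*\xi]+J_1[R\xi]
\]
belongs to $\cC$, is positive semidefinite, and satisfies $M\xi=g$. \qed

\section{A polynomial system with no $C^3$ representation}

\noindent\emph{Example 3.} For $x=(y,z)\in\R^5\times\R^5$, put
\[
N=\sum_{j=1}^5y_j^2z_j^2,\quad\Delta=|y|^2-|z|^2,\quad P=16\,y_1y_2y_3y_4y_5,\quad Q=16\,z_1z_2z_3z_4z_5,
\]
and, for a large constant $K$,
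\begin{equation}\label{h}
h=N+\Delta^2-2(P+Q)+\tfrac18|x|^6+K|x|^8 .
\end{equation}
Let $h_d$ be the homogeneous part of $h$ of degree $d$, and let $f=-\sum_d\frac1d\nabla h_d$. This field has degree seven. For $V=\frac12|x|^2$, Euler's identity gives $\dot V=-h$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $K$ is large enough, then $h\ge|x|^8$ on $\R^{10}$.}

\medskip\noindent\emph{Proof.} Let $|x|^2=2$ and $t>0$. Put $s=\sqrt N$, so that $s\le|y||z|\le1$. Then
\[
h(tx)=t^4W+16Kt^8,\qquad W=s^2+\Delta^2-2t(P+Q)+t^2 .
\]
It suffices to bound $W/t^4$ from below. For any fixed $t_0>0$ this is trivial when $t\ge t_0$, so we may assume that $t$ is small. If $|\Delta|\ge1$, then $W\ge0$. Suppose therefore that $|\Delta|\le1$, and note that $|y|^2=1+\Delta/2$ and $|z|^2=1-\Delta/2$.

The arithmetic--geometric mean inequality for the four largest $y_j^2$ gives $P^2\le|y|^8\min_jy_j^2$. Also $|z|^2\min_jy_j^2\le N$. The same holds with $y$ and $z$ exchanged. Thus, for an absolute constant $C$,
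\[
|P|,\,|Q|\le\mu:=s(1+C|\Delta|).
\]
Furthermore $|PQ|\le256(N/5)^{5/2}\le5s^5$. From $(\mu-|P|)(\mu-|Q|)\ge0$ we obtain $|P|+|Q|\le\mu+5s^4$; this also holds when $s=0$. Consequently
\[
W\ge(s-t)^2+\Delta^2-2Cts|\Delta|-10ts^4\ge(s-t)^2-C^2t^2s^2-10ts^4 .
\]
If $s\ge2t$, then $(s-t)^2\ge s^2/4$, and $W\ge0$ for small $t$. If $s\le2t$, then $W\ge-(4C^2+160t)t^4$. \qed

\noindent\textbf{Proof of Theorem 2.}
(a) Consider Example 3. Suppose that $f=Lx$ near $0$, where $L$ is negative semidefinite and equals a polynomial plus $o(|x|^3)$. Then $S=-\frac12(L+L^\top)$ is positive semidefinite and $x^\top Sx=h$. The constant term of $S$ vanishes because $h=O(|x|^4)$. The linear term is then both positive semidefinite and odd, so it vanishes too. Thus $S=O(|x|^2)$.

The function $h$ is invariant under the finite orthogonal group generated by
\begin{itemize}
\item simultaneous permutations of the indices of $y$ and $z$;
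\item the exchange $y\leftrightarrow z$;
\item sign changes of an even number of the $y_j$, or of an even number of the $z_j$.
\end{itemize}
Replace $S(x)$ by the average of $\gamma^\top S(\gamma x)\gamma$ over this group. This preserves all the properties of $S$ above, and makes $u=Sx$ equivariant.

Let $u_1$ be the component of $u$ along $y_1$. The function $y_1u_1$ is invariant under the sign changes. So in each monomial of its expansion, the exponents of the $y_j$ all have the same parity, and so do those of the $z_j$. In degree four this allows only $y_1^2$ times the square of a coordinate. In degree five it allows only $y_1y_2y_3y_4y_5$. Using also the permutations of $\{2,3,4,5\}$, we find
\[
u_1=y_1\big(c_1y_1^2+c_2z_1^2+c_3|y|^2+c_4|z|^2\big)+c_5\,y_2y_3y_4y_5+o(|x|^4).
\]
The other nine components follow by symmetry. Hence, up to $o(|x|^5)$,
\[
x\cdot u=c_1\sum_j(y_j^4+z_j^4)+2c_2N+c_3(|y|^4+|z|^4)+2c_4|y|^2|z|^2+\tfrac5{16}c_5(P+Q).
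\]
Comparison with (\ref{h}) determines all five constants:
\begin{equation}\label{u1}
u_1=y_1\big(\tfrac12z_1^2+\Delta\big)-\tfrac{32}5\,y_2y_3y_4y_5+o(|x|^4).
\end{equation}

Now follow the curve
\[
y=(t^2,\tfrac t2,\tfrac t2,\tfrac t2,\tfrac t2),\qquad z=(t,0,0,0,0).
\]
On it $N=P=t^6$, $Q=0$, $\Delta=t^4$, and $|x|^2=2t^2+t^4$. The terms of order $t^6$ in (\ref{h}) cancel, so $h=O(t^8)$. The Cauchy--Schwarz inequality for $S$ gives
\[
u_1^2=(e_1^\top Sx)^2\le S_{11}\,h=O(t^{10}).
\]
But (\ref{u1}) gives $u_1=(\frac12-\frac25)t^4+o(t^4)$, a contradiction.

For $n>10$, append the equations $\dot x_i=-x_i$ for $i>10$. The upper left $10\times10$ block of any $L$, restricted to $\R^{10}\times\{0\}$, then represents Example 3.

(b) Let $f=-x(1+\phi(x))$, where $\phi\ge0$ is smooth off $0$, vanishes at $0$, and equals $|x|^{r-1}/\log(1/|x|)$ near $0$. Then $f\in C^r$, and necessarily $L=-1-\phi$ for $x\neq0$. The function $\phi$ is $o(|x|^{r-1})$ but not $O(|x|^{r-1+\alpha})$, so it is not $C^{r-1,\alpha}$. \qed

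\section{Systems with manifolds of critical points}

This section proves Theorem 3. Call a family of smooth functions on a common domain \emph{bounded} if each partial derivative, of every order $\ge0$, is bounded uniformly over the family. In the next lemma and its proof, constants and radii depend on the family but not on its members. The proof follows the scheme of Fefferman and Phong \cite{fp}.

\medskip\noindent\textbf{Lemma 4.} \emph{Consider a bounded family of functions $h(x,p)\ge0$ on a ball about $0\in\R^k\times\R^l$, with $h(0,p)=0$. On a smaller ball about $0$, each member equals $x^\top Sx$ for a symmetric $S(x,p)\ge0$ with $\|S\|_{C^{1,1}}+\|Sx\|_{C^{2,1}}\le C$.}

\medskip\noindent\emph{Proof.} We use induction on $k$; the case $k=0$ is empty. Note that $\nabla h(0,p)=0$.

\emph{Step 1: families with $\partial_{x_1}^2h(0)\ge1/k$.}
Write $x=(x_1,x')$. By the implicit function theorem, on a ball of fixed size the equation $\partial_{x_1}h=0$ has a unique small solution $x_1=\eta(x',p)$. Uniqueness gives $\eta(0,p)=0$. Taylor's formula gives
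\[
h=\beta\,(x_1-\eta)^2+\tilde h(x',p),\qquad x_1-\eta=\ell(x,p)\cdot x,
\]
where $\beta>0$ and $\tilde h=h(\eta,x',p)\ge0$. The functions $\beta$, $\ell$, and $\tilde h$ form bounded families, and $\tilde h(0,p)=0$. By induction $\tilde h=x'^\top\tilde Sx'$. We take $S=\beta\,\ell\ell^\top+\diag(0,\tilde S)$.

\emph{Step 2: rescaling a general family.}
After multiplication by a fixed nonnegative cutoff equal to $1$ near $0$, the family is defined and bounded on all of $\R^{k+l}$. The function $a(p)=\operatorname{tr}D_x^2h(0,p)$ is nonnegative and has bounded second derivatives. So $|\nabla a|^2\le Ca$ by Glaeser's inequality \cite{glaeser}. Hence $s=\sqrt a$ and
\[
\delta(x,p)=|x|+s(p)
\]
are uniformly Lipschitz, and $s$ is bounded. Moreover
\[
0\le h(x,p)\le h(x,p)+h(-x,p)\le a(p)|x|^2+C|x|^4\le C\delta^4 .
\]
For a point $X=(x,p)$ with $\delta(X)>0$, put $h_X(Y)=\delta(X)^{-4}h(X+\delta(X)Y)$ on the unit ball. The functions $h_X$ and their fourth derivatives are uniformly bounded. By interpolation, so are their derivatives of orders one to three. In particular
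\begin{equation}\label{sym}
|\partial^\alpha h|\le C\delta^{4-|\alpha|}\qquad(|\alpha|\le4).
\end{equation}

\emph{Step 3: local solutions.}
We claim that for some $c'>0$, on each ball $B(X,c'\delta(X))$, we can write $h=x^\top Sx$ with $S\ge0$ and
\begin{equation}\label{loc}
|\partial^\alpha S|\le C\delta^{2-|\alpha|}\quad(|\alpha|\le2),\qquad
|\partial^\alpha(Sx)|\le C\delta^{3-|\alpha|}\quad(|\alpha|\le3).
\end{equation}
The derivatives of top order are understood as bounded weak derivatives. We take $c'$ so small that $\delta$ is comparable to $\delta(X)$ on the ball.

The functions $h_{(0,p)}$ with $s(p)>0$ form a bounded family: their derivatives of order above four are bounded because $s$ is. They vanish on $\{0\}\times\R^l$, and their $x$-Hessians at the origin have trace $1$. After a permutation of the $x$-coordinates, Step 1 applies to them. Scaling back gives (\ref{loc}) on $B((0,p),2cs(p))$ for some $c\in(0,1)$. This proves the claim when $|x|\le cs(p)$.

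If $|x|>cs(p)$, then $|x|\ge c\delta(X)/2$. In this case $S=h|x|^{-2}I$ satisfies (\ref{loc}) by (\ref{sym}).

\emph{Step 4: gluing.}
Since $\delta$ is Lipschitz, the set $\{\delta>0\}$ has a Whitney partition of unity $\chi_\nu\ge0$, supported in such balls, with bounded overlap and $|\partial^\alpha\chi_\nu|\le C_\alpha\delta^{-|\alpha|}$ \cite[\S1.4]{hormander}. If $S_\nu$ are the local solutions, then $S=\sum\chi_\nu S_\nu$ is positive semidefinite and satisfies $x^\top Sx=h$ and (\ref{loc}).

Put $S=0$ on $\{\delta=0\}$. As $\delta$ is at most a constant times the distance to that set, (\ref{loc}) gives $S\in C^{1,1}$ and $Sx\in C^{2,1}$, with uniform bounds on bounded sets. \qed

\noindent\textbf{Proof of Theorem 3: existence.}
As in Section 3, it suffices to find a negative semidefinite $L$ near each point of $\Sigma$. The problem is invariant under smooth changes of coordinates, which act on $L$ by congruence. By the Morse--Bott lemma \cite{bh}, there are coordinates $(x,p)$ in which $V=\text{const}+\frac12x^\top Bx$ with $B=\diag(\pm1)$. Thus $\nabla V=(Bx,0)$.

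Write $f=(f',f'')$ accordingly, and put $g=-Bf'$. Apply Lemma 4 to the single function $h=x\cdot g=-\dot V$. The field $w=g-Sx$ is $C^{2,1}$ and orthogonal to $x$. So $J=J_2[w]$, formed with $p$ as a parameter, is $C^{1,1}$, and $g=(S+J)x$. Since $f''(0,p)=0$, we have $f''=FBx$ for a smooth matrix $F$. The required matrix is
\[
L=\begin{pmatrix}-B(S+J)B&-F^\top\\F&0\end{pmatrix}.
\]
\qed

\noindent\emph{Example 4.} Let $x=(y,z)$ and $p=(\eta,\zeta)$ both lie in $\R^4\times\R^4$, and let $V=\frac12|x|^2$. Put
\[
h_2=|x|^2|p|^2-(x\cdot p)^2+\sum_{j=1}^4y_j^2\zeta_j^2+(y\cdot\eta-z\cdot\zeta)^2,\qquad
h_3=\eta_1y_2y_3y_4,\qquad h_4=50|x|^4 .
\]
Here $h_d$ has degree $d$ in $x$. The field $f=(-\sum_d\frac1d\nabla_xh_d,\,0)$ vanishes on $\Sigma=\{x=0\}$, and $\dot V=-h$ with $h=h_2+h_3+h_4$.

\medskip\noindent\textbf{Proof of Theorem 3: optimality.}
We first show that $|h_3|\le14|x|^2\sqrt{h_2}$, which implies $h\ge|x|^4$. By homogeneity in $x$ and in $p$, assume $|x|=|p|=1$ and $x\cdot p\ge0$. With $\epsilon=\sqrt{h_2}$ we have $|x-p|^2\le2\epsilon^2$. Hence
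\[
|y_jz_j|\le3\epsilon,\qquad\big||y|^2-|z|^2\big|\le3\epsilon,\qquad|h_3-y_1y_2y_3y_4|\le2\epsilon .
\]
If $\epsilon\le\frac16$, then $|z|^2\ge\frac14$. So for some $j$ we have $|z_j|\ge\frac14$ and $|y_j|\le12\epsilon$, whence $|h_3|\le14\epsilon$. If $\epsilon\ge\frac16$, then $|h_3|\le1\le6\epsilon$.

Suppose that a negative semidefinite $L\in C^2$ exists. Its $x$-block gives a symmetric $C^2$ matrix $S\ge0$ with $x^\top Sx=h$. As in Section 4, the constant and linear terms of $S$ at the origin vanish. So the quadratic part $S_2$ is itself positive semidefinite, and $x^\top S_2x=h$. Write
\[
S_2(x,p)=A(p)+T(x,p)+A'(x),
\]
with $A$ and $A'$ quadratic and $T$ bilinear. Then $x^\top A(p)x=h_2$ and $x^\top T(x,p)x=h_3$.

Let $Z$ be the set of $v=(y,z)$ with $|y|=|z|$ and $y_jz_j=0$ for all $j$. For $v\in Z$ we have $h_2(v,v)=0$. The nonnegative function $x\mapsto v^\top S_2(x,v)v$ therefore vanishes at $x=0$, and so does its gradient. That is, the cubic forms $c_i(v)=v^\top T(e_i,v)v$ vanish on $Z$.

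On the other hand, $\sum_iv_ic_i(v)=h_3(v,v)=y_1y_2y_3y_4$ identically. So for some $j\le4$, the form $c_j$ contains the monomial $\pi_j=\prod_{i\ne j}y_i$. The set $Z$ contains the eight points with $y_j=0$, $y_i=\pm1$ for $i\ne j$, and $z=\sqrt3\,e_j$. The average of $\pi_jc_j$ over these points is the coefficient of $\pi_j$ in $c_j$. That coefficient is therefore zero, a contradiction. \qed

\section{Discrete gradients near critical points}

The integrators of \cite{mqr98} replace $\nabla V$ in (\ref{lg}) by a discrete gradient in the sense of Gonzalez \cite{gonzalez}. Take the mean value discrete gradient \cite{hlv} and evaluate $L$ at the midpoint:
\begin{equation}\label{map}
\frac{x'-x}{\tau}=L\Big(\frac{x+x'}2\Big)\overline\nabla V(x,x'),\qquad
\overline\nabla V(x,x')=\int_0^1\nabla V\big((1-s)x+sx'\big)\,ds .
\end{equation}
The matrices constructed above make this map differentiable across $\Sigma$.

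\medskip\noindent\textbf{Corollary.} \emph{Let $f$ and $V$ be smooth, and let $L$ be given by Theorem 1(b) (respectively, Theorem 3). For each bounded open set $U$ there is $\tau_0>0$ such that, for $x\in U$ and $0<\tau<\tau_0$, equation (\ref{map}) has a unique solution with $|x'-x|\le1$. This solution is a $C^{2,1}$ (respectively, $C^{1,1}$) function of $(x,\tau)$. It satisfies $V(x')\le V(x)$, and its local error is $O(\tau^3)$ uniformly on $U$.}

\medskip\noindent\emph{Proof.} Existence, uniqueness, and regularity follow from the contraction principle and the implicit function theorem. Next, $V(x')-V(x)=\tau\,\overline\nabla V^\top L\,\overline\nabla V\le0$. Finally, the right side of the scheme is $f(\frac{x+x'}2)+O(|x'-x|^2)$. So $x'$ is within $O(\tau^3)$ of one step of the implicit midpoint rule. \qed

\section{Concluding remarks}

\begin{itemize}
\item[(i)] The constructions are local, so Theorems 1 and 3 also hold on open subsets of $\R^n$. We have not determined the smallest dimensions in which $C^3$ and $C^2$ regularity fail. Our examples give the upper bounds $10$ and $16$.

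\item[(ii)] The obstruction in Section 4 has an algebraic counterpart. The Eisenbud--Mazur conjecture \cite{em} asserts that $\mathfrak a^{(2)}\subset\mathfrak m\mathfrak a$ in a regular local ring containing a field of characteristic zero. Here $\mathfrak m$ is the maximal ideal and $\mathfrak a^{(2)}$ is the symbolic square. It has been stated for prime ideals $\mathfrak a$, and more generally for unmixed ideals \cite[Conjecture 1.5]{more}. The calculation leading to (\ref{u1}) shows that the unmixed version fails for a radical ideal in $\mathbb C[[y_1,\dots,y_5]]$, as follows.

Put $\sigma=\frac14\sum y_j^2$ and $F_0=2\sigma^2-\frac12\sum y_j^4-2y_1y_2y_3y_4y_5$. On the plane $y=(s,t,t,t,t)$,
\[
F_0=\sigma s^2-\tfrac58s^4-2s(\sigma-\tfrac14s^2)^2 .
\]
Substituting $s=\sigma\lambda$ gives $\sigma^3(\lambda^2-2\lambda+O(\sigma))$. At fixed $\sigma$, the second factor has a critical point $\lambda(\sigma)=1+O(\sigma)$. Let $\psi(\sigma)=O(\sigma^3)$ be the corresponding value of $F_0$, and put $F=F_0-\psi(\sigma)$.

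On the plane, $F$ is divisible by $(s-\sigma\lambda(\sigma))^2$, and $\partial_2F=\dots=\partial_5F$ by symmetry. Hence $F$ and $\nabla F$ vanish on the smooth curve $s=\sigma\lambda(\sigma)$, along which $s=t^2+O(t^4)$. Let $\mathfrak a$ be the ideal of the union of the images of this curve under permutations and even sign changes. It is radical and unmixed. Since $F$ is invariant, it vanishes to second order along every branch, so $F\in\mathfrak a^{(2)}$.

Suppose that $F=\sum y_ju_j$ with all $u_j\in\mathfrak a$. By averaging, we may take $u$ equivariant. As in Section 4, comparing coefficients forces
\[
u_1\equiv\tfrac12y_1(\sigma-y_1^2)-\tfrac25\,y_2y_3y_4y_5\pmod{\mathfrak m^5}.
\]
On the curve $u_1=\frac1{10}t^4+O(t^5)$, contradicting $u_1\in\mathfrak a$. Thus $F\notin\mathfrak m\mathfrak a$. This example does not settle the conjecture for prime ideals.
\end{itemize}

\end{document}
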